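# Large Deviations for Hamiltonian Systems with Arbitrary Critical Sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** A planar Hamiltonian flow is perturbed by non-degenerate noise of variance $\varepsilon$ and observed at times of order $\kappa$, where $1\ll\kappa\ll1/\varepsilon$. For Morse Hamiltonians and $\kappa=\varepsilon^{\beta-1}$, Yan proved a large deviation principle on the Reeb graph. We prove one for every smooth Hamiltonian and every $\beta\in(0,1)$, with no assumption on the critical points. The action functional is the energy for an explicit metric, to which a critical set of positive area may contribute a new term. In the class $C^\nu$, the principle holds for all Hamiltonians if and only if $\kappa=O(\varepsilon^{1/\nu-1})$. We also characterize the Hamiltonians for which it holds on all intermediate scales. They include all those whose critical set has a boundary of zero area.

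## 1. Introduction

Let $H$ be a function on $\mathbb R^2$ that has a locally Lipschitz gradient and tends to $+\infty$ at infinity. Let $v=\nabla^\perp H=(-\partial_2H,\partial_1H)$. We study the randomly perturbed system

$$d\tilde X^\varepsilon_t=v(\tilde X^\varepsilon_t)\,dt+\sqrt\varepsilon\,\sigma(\tilde X^\varepsilon_t)\,d\tilde W_t,\qquad \tilde X_0^\varepsilon=x_0,\tag{1.1}$$

where $\tilde W$ is a Wiener process and $a=\sigma\sigma^*$ is positive-definite.

The behavior of (1.1) depends on the time of observation. Bounded times are covered by the Freidlin–Wentzell theory of large deviations. At times of order $1/\varepsilon$, the projection onto the Reeb graph is close to a diffusion [8]. This averaging principle was extended to a Hamiltonian with a flat region by Sowers [14], and to $C^2$ Hamiltonians with possibly infinitely many critical points by Barret and Raimond [2]. Between the two regimes, a limit theorem near a separatrix was proved in [10], and Freidlin [7] obtained large deviation estimates at times of order $\varepsilon^{-1/2}$.

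The closest result to ours is due to Yan [15], who proved the large deviation principle on the Reeb graph at times $\varepsilon^{\beta-1}$, $0<\beta<1$. There $H$ is of class $C^4$ and has finitely many critical points, all non-degenerate, with at most one on each level curve. Related problems are the averaging of first-order Hamilton–Jacobi equations with a large Hamiltonian drift [12], and short-time asymptotics for a fixed singular divergence-free drift [6].

It is natural to ask whether the principle holds for every Hamiltonian and on every intermediate time scale. We show that it does not. We then determine which scales work for all Hamiltonians of a given smoothness, and which Hamiltonians work on all scales.

An *intermediate time scale* is a positive function $\kappa=\kappa(\varepsilon)$ such that $\kappa\to\infty$ and $\eta:=\varepsilon\kappa\to0$ as $\varepsilon\downarrow0$. The process $X_t=\tilde X^\varepsilon_{\kappa t}$ satisfies

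$$dX_t=\kappa v(X_t)\,dt+\sqrt\eta\,\sigma(X_t)\,dW_t.$$

Its generator is

$$L=\frac\eta2\operatorname{div}(a\nabla)+(\kappa v+\eta b)\cdot\nabla,\qquad b_k=-\frac12\sum_j\partial_ja_{jk}.$$

We use the following notation:

- $Z=\{\nabla H=0\}$ is the critical set;
- $\mathcal P$ is the union of the non-constant periodic orbits of $v$;
- $D_i$ are the connected components of $\mathcal P$, and $I_i=H(D_i)$;
- $C_i(h)=\{x\in D_i:H(x)=h\}$ for $h\in I_i$;
- $T_i(h)=\oint_{C_i(h)}|\nabla H|^{-1}dl$ is the period;
- $B_i^2(h)=T_i(h)^{-1}\oint_{C_i(h)}|\sigma^*\nabla H|^2|\nabla H|^{-1}dl$ is the averaged diffusion coefficient;
- $|E|$ is the Lebesgue measure of $E$, and $\|\cdot\|$ is the norm in $L^2(\mathbb R^2)$.

The following facts are standard (see the Appendix, Part 1).

**Lemma 1.1.** *The set $\mathcal P$ is open, each $I_i$ is an open interval, and each $C_i(h)$ is a single periodic orbit. The functions $T_i$ and $B_i$ are positive and continuous. Almost every point of the plane belongs to $\mathcal P\cup Z$.*

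Our proof does not follow trajectories near critical points. We instead estimate the logarithm of the Laplace transform of a hitting time, uniformly in $\kappa$. Several known devices are used:

- the logarithmic transformation [5];
- first integrals as test functions [3];
- Stampacchia's truncation, whose constants do not depend on a divergence-free drift (cf. [4]);
- the logarithmic modulus of continuity for planar equations with such drifts [13];
- Agmon's exponential weights [1].

The results are stated in Section 2. Sections 3 and 4 contain the lower and upper bounds for the Laplace transform, and Section 5 deals with exponential tightness. The main theorem is proved in Section 6 and its sharpness in Section 7. Auxiliary lemmas are collected in the Appendix.

## 2. Main Results

We use the terminology of [8].

**Definition 2.1.** Let $\mu^\varepsilon$ be probability measures on a metric space with metric $\rho$. We call $\eta^{-1}S$ their *action functional* if:

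(0) the sets $\Phi(s)=\{S\le s\}$ are compact;

(1) for all $\varphi$ and all $\delta,\gamma>0$, we have $\mu^\varepsilon\{\rho(\cdot,\varphi)<\delta\}\ge e^{-(S(\varphi)+\gamma)/\eta}$ for small $\varepsilon$;

(2) for all $s,\delta,\gamma>0$, we have $\mu^\varepsilon\{\rho(\cdot,\Phi(s))\ge\delta\}\le e^{-(s-\gamma)/\eta}$ for small $\varepsilon$.

This is equivalent to the large deviation principle with speed $1/\eta$ and good rate function $S$. In particular, it depends on $\rho$ only through the topology.

For $x,y\in\mathbb R^2$, put $d=d_{\mathcal P}+d_Z$, where

$$d_{\mathcal P}(x,y)=\sum_i\int_{I_i}\mathbf 1\{C_i(h)\text{ separates }x\text{ from }y\}\,\frac{dh}{B_i(h)},$$

$$d_Z(x,y)=\inf_\gamma\int_0^1\mathbf 1_Z(\gamma_t)\sqrt{\dot\gamma_t\cdot a^{-1}(\gamma_t)\dot\gamma_t}\,dt.$$

The infimum is over Lipschitz curves joining $x$ to $y$. By Lemma A.1, $d$ is a finite continuous pseudometric. Let $(\Gamma,d)$ be the quotient metric space and $Y:\mathbb R^2\to\Gamma$ the projection. We omit $Y$ inside $d$.

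On $\mathbf C([0,T],\Gamma)$, with the uniform metric, define the energy

$$S(\varphi)=\sup_{0=t_0<\dots<t_n=T}\ \sum_{k=1}^n\frac{d(\varphi_{t_{k-1}},\varphi_{t_k})^2}{2(t_k-t_{k-1})}.\tag{2.1}$$

It equals $\frac12\int_0^T|\dot\varphi_t|_d^2\,dt$ for absolutely continuous paths, where $|\dot\varphi_t|_d$ is the metric speed, and is infinite otherwise.

Our standing assumptions are:

1. $\nabla H$ is locally Lipschitz, and $H(x)\to+\infty$ as $|x|\to\infty$.
2. $\sigma$ is locally Lipschitz, and $a(x)$ is positive-definite for every $x$.
3. $d(0,x)\to\infty$ as $|x|\to\infty$.

The third assumption makes closed balls in $\Gamma$ compact. It holds if $\sigma$ is bounded and, for large $|x|$, we have $H(x)\ge c|x|^2$ and $|\nabla H(x)|\le C|x|$. To see this, apply Lemma A.2 to a small multiple of $\sqrt{H+C'}$. The same lemma, applied to small multiples of $\min(H,h)$, shows that $H$ is a continuous function on $\Gamma$.

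Explosion before time $T$ is superexponentially unlikely by Lemma 5.1, and on that event the path may be defined arbitrarily.

For $\nu=m+\alpha\ge2$, with $m$ an integer and $0<\alpha\le1$, write $C^\nu=C^{m,\alpha}_{\rm loc}$. Call $\kappa$ *$\nu$-admissible* if

$$\kappa=O(\varepsilon^{1/\nu-1}),\qquad\text{equivalently,}\qquad\kappa\eta^{\nu-1}=O(1).$$

Call it *$\infty$-admissible* if it is $\nu$-admissible for some finite $\nu$. Thus $\varepsilon^{\beta-1}$ is $\nu$-admissible exactly when $\beta\ge1/\nu$.

**Theorem 2.2.** *Let assumptions 1–3 hold, and let $\kappa$ be an intermediate time scale. Suppose that either*

*(a) $|\partial Z|=0$, or*

*(b) $H\in C^\nu$ for some $\nu\in[2,\infty]$, and $\kappa$ is $\nu$-admissible.*

*Then, for every $x_0$, the functional $(\varepsilon\kappa)^{-1}S$ is the action functional of $Y(\tilde X^\varepsilon_{\kappa t})$, $0\le t\le T$, in the space of continuous paths in $\Gamma$ starting at $Y(x_0)$. Properties (0) and (2) hold even without (a) or (b).*

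In particular, for $H\in C^\infty$ the principle holds on all scales $\varepsilon^{\beta-1}$, $0<\beta<1$, whatever the critical set is.

If $|Z|=0$, then $d_Z=0$, since $d_Z(x,\cdot)$ is locally Lipschitz and locally constant outside $Z$. Under the assumptions of [15], $\Gamma$ is therefore the Reeb graph with length element $dh/B_i(h)$, and $S=\frac12\int\dot h_t^2/B_{i_t}^2(h_t)\,dt$, where $h_t=H(\varphi_t)$. So the theorem of [15] is a special case of (a).

In general, $d_Z$ cannot be omitted. Suppose that $\sigma=I$ and $H$ is constant on an annulus of width one. The Reeb graph collapses the annulus to a point, but crossing it in time $t$ costs $1/(2t)$.

Condition (b) is optimal, including its endpoint.

**Theorem 2.3.** *Let $\nu\in[2,\infty]$, and let $\kappa$ be an intermediate time scale that is not $\nu$-admissible. Then there are $H\in C^\nu$, a constant invertible matrix $\sigma$, and a point $x_0$ such that $H(\tilde X^\varepsilon_{\kappa t})$ satisfies no large deviation principle in $\mathbf C([0,T],\mathbb R)$ with speed $(\varepsilon\kappa)^{-1}$, for any rate function. The Hamiltonian equals $|x|^2/2+\mathrm{const}$ for large $|x|$. If $\nu$ is an integer, it is $\nu$ times continuously differentiable.*

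For example, if we keep the $C^4$ smoothness of [15] and drop its assumptions on critical points, the range of validity is exactly $\beta\ge1/4$.

Condition (a) can also be replaced by an exact one. Let $\mathcal F$ be the set of continuous $f\in W^{1,2}_{\rm loc}(\mathbb R^2)$ with $v\cdot\nabla f=0$ almost everywhere. Let $\mathcal F_1$ consist of those $f\in\mathcal F$ for which

$$\|\zeta\sigma^*\nabla f\|\le\|\zeta\|\quad\text{for all compactly supported }\zeta\in\mathcal F.$$

This is the class that defines the intrinsic distance of the averaged Dirichlet form (cf. [11]).

**Theorem 2.4.** *Under assumptions 1–3, the conclusion of Theorem 2.2 holds on every intermediate time scale if and only if*

$$|f(x)-f(y)|\le d(x,y)\quad\text{for all }f\in\mathcal F_1\text{ and }x,y\in\mathbb R^2.\tag{2.2}$$

In the proofs we take $T=1$. The general case follows on replacing $\kappa$ by $T\kappa$.

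## 3. Lower bound for the Large Deviation Principle

We first obtain estimates for a Laplace transform that are uniform in the speed of the flow. We then examine its limit on the critical set.

### 3.1. Estimates independent of the drift

Fix $\theta>0$ and a closed disc $A$ of positive radius. Let $\tau_A$ be the hitting time of $A$, with $\tau_A=\infty$ if explosion occurs first. Define

$$u(x)=\mathbf E_x\exp\Big(-\frac{\theta^2\tau_A}{2\eta}\Big),\qquad w=-\eta\log u.$$

In this subsection, $\kappa>0$ and $\eta\in(0,1]$ are independent parameters. Constants $C$ may depend on $A$, $\theta$, and the compact set under consideration, but not on $\kappa$ or $\eta$.

The function $u$ is the increasing limit of solutions of Dirichlet problems in large annuli. By the Schauder estimates and the strong maximum principle [9], it is $C^2$ outside $A$, up to the boundary, and

$$0<u\le1,\qquad u=1\text{ on }A,\qquad Lu=\frac{\theta^2}{2\eta}u\ \text{ outside }A.\tag{3.1}$$

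Hence $w$ is nonnegative, locally Lipschitz, and zero on $A$. Outside $A$ it satisfies $2Lw=|\sigma^*\nabla w|^2-\theta^2$.

Multiply this equation by a compactly supported $\psi\in W^{1,2}$ with $\psi\ge0$, and integrate by parts. The term on $\partial A$ is nonpositive, since $w$ attains its minimum there. Thus

$$\int\psi|\sigma^*\nabla w|^2\le\theta^2\int\psi-\eta\int\nabla\psi\cdot a\nabla w+2\int\psi\,(\kappa v+\eta b)\cdot\nabla w.\tag{3.2}$$

**Lemma 3.1.** *For every bounded, compactly supported $\zeta\in W^{1,2}$,*

$$\|\zeta\sigma^*\nabla w\|\le\theta\|\zeta\|+C\eta\big(\|\zeta\|+\|\nabla\zeta\|\big)+C\kappa\|\zeta v\|.\tag{3.3}$$

*If $\zeta\in\mathcal F$, the last term can be omitted.*

*Proof.* Take $\psi=\zeta^2$ in (3.2). Let $N$ be the left side of (3.3), and let $E$ be the sum of its last two terms. The Cauchy–Schwarz inequality gives $N^2\le\theta^2\|\zeta\|^2+EN$, so $N\le\theta\|\zeta\|+E$. If $\zeta\in\mathcal F$, then $\int\zeta^2v\cdot\nabla w=-\int w\,v\cdot\nabla\zeta^2=0$, because $\operatorname{div}v=0$. ∎

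**Lemma 3.2.** *Every sequence of the functions $w$ has a subsequence that converges locally uniformly and weakly in $W^{1,2}_{\rm loc}$. If $\kappa\to\infty$ along the sequence, the limit $w_*$ belongs to $\mathcal F$. If also $\eta\to0$, then $w_*/\theta\in\mathcal F_1$.*

*Proof.* The functions $\zeta_h=(h-H)_+$ belong to $\mathcal F$ and have compact support. Applying Lemma 3.1 to them shows that $\nabla w$ is bounded in $L^2_{\rm loc}$. By Lemma A.3, the functions $w$ are locally equicontinuous. They vanish on $A$, so the first claim follows.

Divide (3.2) by $\kappa$ and let $\kappa\to\infty$. This gives $v\cdot\nabla w_*\ge0$ almost everywhere. Since $\int\zeta_h^2\,v\cdot\nabla w_*=0$ for every $h$, we conclude that $v\cdot\nabla w_*=0$.

The last claim follows from Lemma 3.1 and weak lower semicontinuity of the norm. ∎

### 3.2. Estimates on the critical set

**Lemma 3.3.** *Assume (a), (b), or (2.2). Then every limit $w_*$ along a sequence $\varepsilon\to0$ satisfies $w_*\le\theta\,d(\cdot,A)$.*

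*Proof.* **i.** Under (2.2), the claim follows from $w_*/\theta\in\mathcal F_1$ and $w_*=0$ on $A$.

**ii.** Assume (a), and let $f\in\mathcal F_1$. Every smooth function with compact support in the interior of $Z$ belongs to $\mathcal F$. Hence $|\sigma^*\nabla f|\le1$ almost everywhere in that interior, and so almost everywhere in $Z$. Lemma A.2 now gives (2.2).

**iii.** Assume (b). We may suppose that $\nu=m+\alpha$ is finite. By Lemma A.2, it is enough to show that $|\sigma^*\nabla w_*|\le\theta$ almost everywhere in $Z$.

Let $Z^*$ be the closed set on which $v$ and all its derivatives of order at most $m-1$ vanish. The gradient of a $C^1$ function vanishes almost everywhere on its zero set, so $|Z\setminus Z^*|=0$. We may assume $Z^*\ne\emptyset$. Put $r(x)=\operatorname{dist}(x,Z^*)$. Taylor's formula gives $|v|\le Cr^{\nu-1}$ on compact sets.

Fix $\psi\in C_c^\infty$ and set

$$\zeta=\psi\,(1-r/\eta)_+,\qquad N_\eta=\{0<r\le\eta\}\cap\operatorname{supp}\psi.$$

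As $\eta\to0$, we have $|N_\eta|\to0$ and $\|\zeta\|\to\|\psi\mathbf 1_Z\|$. Both $v$ and $\nabla r$ vanish almost everywhere on $Z^*$. Therefore

$$\eta\|\nabla\zeta\|\le C\eta+C|N_\eta|^{1/2}\to0,\qquad\kappa\|\zeta v\|\le C\kappa\eta^{\nu-1}|N_\eta|^{1/2}\to0.$$

Since $\zeta=\psi$ on $Z^*$, inequality (3.3) and weak lower semicontinuity give

$$\|\psi\mathbf 1_Z\sigma^*\nabla w_*\|\le\theta\|\psi\mathbf 1_Z\|.$$

As $\psi$ is arbitrary, the required bound follows. ∎

## 4. Upper bound for the Large Deviation Principle

The results of this section and the next use only assumptions 1–3.

We begin with a weighted estimate. Let $V$ be a bounded open set disjoint from $A$. By (3.1), for $\psi\in W_0^{1,2}(V)$,

$$\eta^2\int\nabla\psi\cdot a\nabla u-2\eta\int\psi\,(\kappa v+\eta b)\cdot\nabla u+\theta^2\int\psi u=0.\tag{4.1}$$

Let $\Psi\in W^{1,2}_{\rm loc}$ be continuous, with $ue^{\Psi/\eta}\le1$ on $\partial V$. Put

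$$z=(ue^{\Psi/\eta}-1)_+\mathbf 1_V,\qquad\psi=e^{\Psi/\eta}z.$$

Where $z>0$, we have $u=e^{-\Psi/\eta}(1+z)$. Since $\int z\,v\cdot\nabla z=0$, equation (4.1) becomes

$$\eta^2\|\sigma^*\nabla z\|^2+\int z(1+z)\Lambda=\eta\int\nabla\Psi\cdot a\nabla z+2\eta^2\int z\,b\cdot\nabla z,$$

where

$$\Lambda=\theta^2-|\sigma^*\nabla\Psi|^2+2(\kappa v+\eta b)\cdot\nabla\Psi.$$

By Young's inequality,

$$\int z(1+z)\Lambda\le\frac12\int_V|\sigma^*\nabla\Psi|^2+C\eta^2\|z\|^2.\tag{4.2}$$

**Lemma 4.1.** *Every limit $w_*$ along a sequence with $\kappa\to\infty$ and $\eta\to0$ satisfies $w_*\ge\theta\,d(\cdot,A)$.*

*Proof.* Fix $x$ with $\rho:=d(x,A)>0$, and let $V=\{d(x,\cdot)<\rho\}$. This set is open, bounded, and disjoint from $A$. Fix $0<\theta'<\theta$, and take $\delta>0$ with $\theta'^2(1+3\delta)<\theta^2$.

**i.** We approximate the distance from $x$. The function $G=d_Z(x,\cdot)$ is locally Lipschitz and locally constant outside $Z$. Moreover, $|\sigma^*\nabla G|\le\mathbf 1_Z$ almost everywhere. In particular, $v\cdot\nabla G=0$.

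Let $F$ be defined like $d_{\mathcal P}(x,\cdot)$, but with $dh$ replaced by $\phi_i(h)\,dh$. Here the $\phi_i:I_i\to[0,1]$ are continuous and compactly supported, and only finitely many are nonzero. By (A.1), $F$ is a Lipschitz element of $\mathcal F$. Almost everywhere,

$$|\sigma^*\nabla F|^2=q,\qquad q:=\sum_i\mathbf 1_{D_i}\frac{\phi_i(H)^2|\sigma^*\nabla H|^2}{B_i^2(H)}.$$

Letting $\phi_i\uparrow1$ and using Dini's theorem, we can arrange that $F+G\ge d(x,\cdot)-\delta$ on $\overline V$.

**ii.** We construct a corrector. The function $q$ is continuous and has compact support in $\mathcal P$. Its time average over each periodic orbit is at most one. Choose a Lipschitz function $\tilde q$ with compact support in $\mathcal P$ and $|\tilde q-q|\le\delta$. With $g^t$ denoting the flow of $v$, set

$$\chi=\int_0^{t_0}\Big(1-\frac t{t_0}\Big)\tilde q\circ g^t\,dt.$$

This function is Lipschitz, has compact support in $\mathcal P$, and satisfies

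$$v\cdot\nabla\chi=\frac1{t_0}\int_0^{t_0}\tilde q\circ g^t\,dt-\tilde q.$$

The periods are bounded on the support of $\tilde q$. We can therefore fix $t_0$ so large that $q+v\cdot\nabla\chi\le1+3\delta$ almost everywhere.

**iii.** Take

$$\Psi=\theta'(\rho-2\delta-F-G)-\frac{\theta'^2}{2\kappa}\chi.$$

For large $\kappa$, this function is negative on $\partial V$, and its gradient is uniformly bounded on $V$. Considering $Z$ and its complement separately, we find

$$|\sigma^*\nabla\Psi|^2-2\kappa v\cdot\nabla\Psi\le\theta'^2(1+3\delta)+O(1/\kappa).$$

Thus $\Lambda$ is eventually bounded below by a positive constant, and (4.2) gives $\|z\|\le C$.

On $V$ we have $z=(e^{(\Psi-w)/\eta}-1)_+$, and $\Psi-w$ converges uniformly. Its limit must be nonpositive, since otherwise $\|z\|\to\infty$. At the point $x$, this says $w_*(x)\ge\theta'(\rho-2\delta)$. Now let $\delta\downarrow0$ and $\theta'\uparrow\theta$. ∎

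## 5. Exponential Tightness

In the next lemma, explosion counts as reaching infinite distance.

**Lemma 5.1.** *For every compact $K\subset\mathbb R^2$ and all $\rho,t>0$,*

$$\varlimsup_{\varepsilon\to0}\eta\log\sup_{x\in K}\mathbf P_x\Big(\sup_{t'\le t}d(x,X_{t'})\ge\rho\Big)\le-\frac{\rho^2}{2t}.$$

*Proof.* It suffices to consider initial points $x_\varepsilon\to x$. Fix $0<\delta<\rho/2$. For small $\varepsilon$, the event forces the process to hit the compact set $\{d(x,\cdot)=\rho-\delta\}$ by time $t$.

Cover this set by finitely many closed discs $A$ with $d(x,A)\ge\rho-2\delta$. For each of them, Chebyshev's inequality and Lemmas 3.2 and 4.1 give

$$\varlimsup_{\varepsilon\to0}\eta\log\mathbf P_{x_\varepsilon}(\tau_A\le t)\le\frac{\theta^2t}2-\theta(\rho-2\delta).$$

Take $\theta=\rho/t$ and let $\delta\downarrow0$. ∎

Let $\mathcal K_n(s)$ be the set of continuous paths $\varphi$ starting at $Y(x_0)$ such that

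$$d(\varphi_{k/n},\varphi_t)<n^{-1/4}\quad\text{for }0\le k<n\text{ and }t\in[k/n,(k+1)/n],\tag{5.1}$$

$$\frac n2\sum_{k=0}^{n-1}d(\varphi_{k/n},\varphi_{(k+1)/n})^2\le s.\tag{5.2}$$

**Lemma 5.2.** *Let $s,\delta,\gamma>0$, and let $n$ be sufficiently large. Then $\mathcal K_n(s)$ lies in the open $\delta$-neighborhood of $\Phi(s)$, and for small $\varepsilon$,*

$$\mathbf P\big(Y(X)\notin\mathcal K_n(s)\big)\le e^{-(s-\gamma)/\eta}.$$

*Proof.* **i.** If $\varphi^n\in\mathcal K_n(s)$, the Cauchy–Schwarz inequality gives

$$d(\varphi^n_t,\varphi^n_{t'})\le\sqrt{2s(|t-t'|+1/n)}+2n^{-1/4}.$$

Closed balls in $\Gamma$ are compact. Hence any such sequence with $n\to\infty$ has a uniformly convergent subsequence.

Round the points of a fixed partition down to multiples of $1/n$. By Cauchy–Schwarz and (5.2), the resulting sum in (2.1) for $\varphi^n$ is at most $s$. The limit path therefore belongs to $\Phi(s)$. This proves the first claim.

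**ii.** Until (5.1) fails, the process stays in the compact set $K=\{d(x_0,\cdot)\le n\}$. By Lemma 5.1 and the Markov property, (5.1) fails with probability at most $n\exp(-(\sqrt n/2-o(1))/\eta)$. Take $\sqrt n>2s$.

Suppose that (5.1) holds and (5.2) fails. Round the $n$ increments down to a sufficiently fine grid. We obtain one of finitely many vectors $(r_k)$ with $\frac n2\sum r_k^2\ge s-\gamma/2$.

For each such vector, consider the event that, for every $k$, we have $X_{k/n}\in K$ and the $k$-th increment is at least $r_k$. By Lemma 5.1 and the Markov property, its probability is at most $\exp(-(\frac n2\sum r_k^2-o(1))/\eta)$. Summing these bounds proves the second claim. ∎

## 6. Proof of the Main Result

We first pass from Laplace transforms to transition probabilities.

**Lemma 6.1.** *Assume (a), (b), or (2.2). If $x_\varepsilon\to x$, then, for all $y\in\mathbb R^2$ and $t,\delta>0$,*

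$$\varliminf_{\varepsilon\to0}\eta\log\mathbf P_{x_\varepsilon}\big(d(X_t,y)<\delta\big)\ge-\frac{d(x,y)^2}{2t}.$$

*Proof.* If $d(x,y)=0$, this follows from Lemma 5.1. Otherwise, choose a disc $A$ centered at $y$ so small that $A\subset\{d(\cdot,y)<\delta/2\}$ and $\rho:=d(x,A)>0$. By Lemmas 3.2, 3.3, and 4.1,

$$\eta\log\mathbf E_{x_\varepsilon}e^{-\lambda\tau_A/\eta}\to-\rho\sqrt{2\lambda}\qquad\text{for every }\lambda>0.\tag{6.1}$$

Fix $0<t_1<t_0<t$ and take $\lambda=\rho^2/(2t_0^2)$. For $0<\mu<\lambda$,

$$\mathbf E[e^{-\lambda\tau_A/\eta};\tau_A>t]\le e^{-\mu t/\eta}\,\mathbf Ee^{-(\lambda-\mu)\tau_A/\eta},$$

$$\mathbf E[e^{-\lambda\tau_A/\eta};\tau_A<t_1]\le e^{\mu t_1/\eta}\,\mathbf Ee^{-(\lambda+\mu)\tau_A/\eta}.$$

The derivative of $\rho\sqrt{2\lambda}$ at the chosen $\lambda$ is $t_0$. So, for small $\mu$, (6.1) shows that both right sides are exponentially smaller than $\mathbf Ee^{-\lambda\tau_A/\eta}$. It follows that

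$$\varliminf_{\varepsilon\to0}\eta\log\mathbf P_{x_\varepsilon}(t_1\le\tau_A\le t)\ge\lambda t_1-\rho\sqrt{2\lambda}.$$

As $t_1,t_0\to t$, the right side tends to $-\rho^2/(2t)\ge-d(x,y)^2/(2t)$.

Finally, by Lemma 5.1, the process started in $A$ stays within $d$-distance $\delta/2$ of its starting point up to time $t$, with probability tending to one uniformly. The strong Markov property completes the proof. ∎

*Proof of Theorem 2.2 and of sufficiency in Theorem 2.4.* By (2.1), $S$ is lower semicontinuous and $d(\varphi_t,\varphi_{t'})^2\le2S(\varphi)|t-t'|$. Property (0) follows from the Arzelà–Ascoli theorem. Property (2) follows from Lemma 5.2.

To prove (1), let $s=S(\varphi)<\infty$ and $\gamma<1$. Choose $n$ so that $n\delta^2/8>s+2$ and $\sqrt{2s/n}<\delta/4$. Put $d_k=d(\varphi_{k/n},\varphi_{(k+1)/n})$, and choose $0<\delta'<\delta/4$ with

$$\frac n2\sum_k(d_k+\delta')^2\le s+\frac\gamma2.$$

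By Lemmas 6.1 and 5.1, uniformly over the compact set of $x$ with $d(x,\varphi_{k/n})\le\delta'$,

$$\mathbf P_x\Big(d(X_{1/n},\varphi_{(k+1)/n})<\delta',\ \sup_{t\le1/n}d(x,X_t)<\frac\delta2\Big)\ge\exp\Big(-\frac{\frac n2(d_k+\delta')^2+o(1)}\eta\Big).$$

Indeed, the second condition fails with probability at most $e^{-(s+2)/\eta}$, which is negligible compared with the right side.

If these events occur on all $n$ intervals, then $\sup_td(X_t,\varphi_t)<\delta$. Multiplying the bounds by the Markov property gives (1). ∎

## 7. Sharpness of the Conditions

### 7.1. The range of time scales

The example uses noise that is stronger in one direction. In a flat annulus, the process can travel along that direction. Many thin rotating rings force it to use the angular average instead, which is smaller. We make each mechanism prevail along its own sequence of values of $\varepsilon$.

*Proof of Theorem 2.3.* Let $a=\operatorname{diag}(3,1)$ and $x_0=(1,0)$. In polar coordinates $(r,\vartheta)$, consider the Hamiltonians

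$$H(x)=\int_0^{|x|}r\,\omega(r)\,dr,\qquad\omega\ge0.$$

Then $v\cdot\nabla=\omega(r)\partial_\vartheta$ and $|\sigma^*\nabla r|^2=2+\cos2\vartheta$.

Fix a smooth $\omega_0\ge0$ that vanishes exactly on $[1,2]$ and equals one near $0$ and near infinity. Let $\mathcal W$ be the class of smooth $\omega\ge0$ that agree with $\omega_0$ outside $[1,2]$ and whose zero set $K(\omega)$ is a finite union of closed intervals, possibly degenerate, with $|K(\omega)|>0.99$. Define the events

$$E_1=\Big\{\max_{t\le1}|X_t|\ge2.01\Big\},\qquad E_2=\Big\{\max_{t\le1}|X_t|>2\Big\}.$$

**i.** For every $\omega\in\mathcal W$, we claim that

$$\mathbf P(E_1)>e^{-0.19/\eta}\tag{7.1}$$

for all small $\varepsilon$.

Condition (a) holds, and $dh/B_i(h)=dr/\sqrt2$ wherever $\omega>0$. Let $y=(2.02,0)$. Using the segment along the first axis to bound $d_Z$, we get

$$d(x_0,y)\le\frac1{\sqrt3}+\frac{0.03}{\sqrt2}<0.6.$$

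Every point within $d$-distance $0.005$ of $y$ has norm greater than $2.01$. Hence Lemma 6.1 gives (7.1).

**ii.** Let $\omega\in\mathcal W$ and $\delta>0$. Let $\nu'\ge2$ be finite and such that $\kappa$ is not $\nu'$-admissible. We claim that there are $\varepsilon<\delta$ and a smooth $\xi\ge0$ such that $\|\xi\|_{C^{\nu'-1}}<\delta$, $\omega+\xi\in\mathcal W$, and the process associated with $\omega+\xi$ satisfies

$$\mathbf P(E_2)<e^{-0.24/\eta}.\tag{7.2}$$

Choose smooth functions $\psi,\psi_1$ with values in $[0,1]$ and compact support in the interior of $K(\omega)$. We require that $\int\psi>0.99$, that $\psi_1=1$ on $\operatorname{supp}\psi$, and that $\{\psi_1>0\}$ is a finite union of intervals.

Let $p\ge0$ be smooth and $1$-periodic with mean one. We take it to be positive on a single interval of length $\gamma$ in each period, where $3\gamma<|K(\omega)|-0.99$. Let $Q$ be a periodic solution of $Q''=p-1$.

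Along some sequence $\varepsilon\to0$, we have $N:=\kappa\eta^{\nu'-1}\to\infty$. Along this sequence, set

$$M=N^{1/(2\nu')},\qquad\ell=\frac\eta M,\qquad\xi(r)=\frac M\kappa\,\psi_1(r)\,p(r/\ell).$$

For small $\varepsilon$, the set $\{\xi>0\}$ has measure at most $3\gamma$, so $\omega+\xi\in\mathcal W$. Also,

$$\|\xi\|_{C^{\nu'-1}}\le C\frac M\kappa\ell^{1-\nu'}=CN^{-1/2}\to0.$$

Consider the smooth bounded function

$$\Psi=\frac12\int_1^r\psi-\frac{\psi(r)^2\sin2\vartheta}{16M}+\frac{\ell^2}{4\eta}\,\frac{\psi(r)^2\cos2\vartheta}{2+\cos2\vartheta}\,Q(r/\ell).$$

On $\operatorname{supp}\psi$ we have $\kappa(\omega+\xi)=Mp(r/\ell)$, and elsewhere $\Psi$ is locally constant. Since $\ell/\eta=1/M\to0$ and $M\ell^2/\eta=\ell\to0$, the following hold uniformly:

$$\begin{aligned}
\tfrac12|\sigma^*\nabla\Psi|^2&=\tfrac14\psi^2+\tfrac18\psi^2\cos2\vartheta+o(1),\\
\kappa v\cdot\nabla\Psi&=-\tfrac18\,p(r/\ell)\,\psi^2\cos2\vartheta+o(1),\\
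\tfrac\eta2\operatorname{div}(a\nabla\Psi)&=\tfrac18\big(p(r/\ell)-1\big)\psi^2\cos2\vartheta+o(1).
\end{aligned}$$

Adding them gives $L\Psi+\frac12|\sigma^*\nabla\Psi|^2\le c_\varepsilon$, for constants $c_\varepsilon\to\frac14$. By Itô's formula, $\exp\big((\Psi(X_t)-c_\varepsilon t)/\eta\big)$ is a supermartingale.

We have $\Psi(x_0)=0$, and $\Psi>0.495$ for $r\ge2$. Optional stopping yields $\mathbf P(E_2)\le e^{-(0.495-c_\varepsilon)/\eta}$, which proves (7.2).

**iii.** We now alternate the two steps, starting from $\omega_0$ and $\delta_0=1$. Put $\nu_n=\nu$ if $\nu$ is finite, and $\nu_n=n+2$ otherwise.

Given $\omega_n$ and $\delta_n$, step ii with $\nu'=\nu_n$ provides $\omega_{n+1}=\omega_n+\xi_n$ and $\varepsilon_n<\delta_n$ for which (7.2) holds. Step i provides $\varepsilon_n'<\delta_n$ for which (7.1) holds with the same $\omega_{n+1}$.

For fixed $\varepsilon$, Girsanov's theorem shows that the law of $X$ on $[0,1]$ changes little in total variation under a uniformly small change of $\omega$ on $[1,2]$. We can therefore choose $\delta_{n+1}\le\delta_n/2$ so that both strict inequalities survive every such change of size at most $2\delta_{n+1}$.

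The limit $\omega=\omega_0+\sum_n\xi_n$ gives a Hamiltonian $H\in C^\nu$. If $\nu$ is an integer, the series of smooth functions converges uniformly with $\nu-1$ derivatives, so $H$ has $\nu$ continuous derivatives. For this $H$, (7.1) holds at every $\varepsilon_n'$ and (7.2) holds at every $\varepsilon_n$.

**iv.** The function $H$ is nondecreasing in $r$, and strictly increasing for $r\ge2$. Thus $E_1$ and $E_2$ are the events that $H(X)$ belongs to a closed set and to a larger open set, respectively, in $\mathbf C([0,1],\mathbb R)$. Any large deviation principle with speed $1/\eta$ would give

$$-0.19\le\varlimsup_{\varepsilon\to0}\eta\log\mathbf P(E_1)\le\varliminf_{\varepsilon\to0}\eta\log\mathbf P(E_2)\le-0.24.$$

This is a contradiction. ∎

### 7.2. The class of Hamiltonians

*Proof of necessity in Theorem 2.4.* Assume that the conclusion of Theorem 2.2 holds on every intermediate time scale, and let $f\in\mathcal F_1$.

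The set $\mathcal P\cup\operatorname{int}Z$ is dense, because by Lemma 1.1 an open set disjoint from $\mathcal P$ lies in $Z$. So it suffices to prove $f(x)-f(y)\le d(x,y)$ for $y$ in this set. Fix $\theta>0$ and a closed disc $A$ centered at $y$.

**i.** We choose a time scale very close to $1/\varepsilon$. Let $\eta_n=1/n$. By Lemma 3.2, with $\eta=\eta_n$ fixed, the functions $w$ converge to some $\bar w_n\in\mathcal F$ along a sequence $\kappa\to\infty$.

Choose $\kappa_n\ge n$ so that $|w-\bar w_n|\le1/n$ on the disc of radius $n$ about the origin, and so that $\varepsilon_n=\eta_n/\kappa_n$ is strictly decreasing. Set $\kappa(\varepsilon_n)=\kappa_n$, and $\kappa(\varepsilon)=\varepsilon^{-1/2}$ for all other $\varepsilon$. Along a subsequence, $w$ and $\bar w_n$ have a common locally uniform limit $w_*\in\mathcal F$.

**ii.** We claim that

$$w_*(x)\ge\theta\big(f(x)-\max_Af\big).\tag{7.3}$$

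Fix $0<\theta'<\theta$ and $M>0$, and put $\Psi=\theta'\min(f-\max_Af,M)$. By Lemma 4.1 and assumption 3, there is an open disc $U$ containing $A$ and $x$ such that $w_*>\theta'M$ on $\partial U$. Let $V=U\setminus A$ and $\eta=\eta_n$.

For $\psi\in\mathcal F$ that vanishes outside $V$, the term containing $\kappa$ in (4.1) is zero. Passing to the limit in $\kappa$, we see that $\bar u=e^{-\bar w_n/\eta}$ satisfies (4.1), with $\kappa=0$, for all such $\psi$.

For large $n$, the function $z=(\bar ue^{\Psi/\eta}-1)_+\mathbf 1_V$ belongs to $\mathcal F$, and so does $e^{\Psi/\eta}z$. Hence (4.2) holds for this $z$, with $\kappa=0$.

Apply the definition of $\mathcal F_1$ to $\zeta=\sqrt{z(1+z)+\delta}-\sqrt\delta$ and let $\delta\downarrow0$. This gives

$$\int z(1+z)|\sigma^*\nabla\Psi|^2\le\theta'^2\int z(1+z).$$

Also, $2\eta|b\cdot\nabla\Psi|\le C\eta(1+|\sigma^*\nabla\Psi|^2)$. So (4.2) yields $\|z\|\le C$ for large $n$. As in Lemma 4.1, it follows that $w_*\ge\Psi$ on $V$. On $A$ the same inequality is trivial. Letting $M\to\infty$ and $\theta'\uparrow\theta$ proves (7.3).

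**iii.** Condition (b) always holds with $\nu=2$ on the scale $\varepsilon^{-1/2}$. On that scale, compare Lemma 6.1 with the large deviation upper bound. It follows that, for every $\delta>0$, some path from $Y(x)$ with $S\le d(x,y)^2/2$ ends within distance $\delta/2$ of $Y(y)$.

On the scale constructed in step i, the assumed large deviation principle therefore gives

$$\varliminf_{\varepsilon\to0}\eta\log\mathbf P_x\big(d(X_1,y)<\delta\big)\ge-\tfrac12d(x,y)^2.$$

By the Markov property,

$$u(x)\ge e^{-\theta^2/(2\eta)}\,\mathbf P_x\big(d(X_1,y)<\delta\big)\min_{d(\cdot,y)\le\delta}u.$$

Taking logarithms, passing to the limit, and then letting $\delta\downarrow0$, we obtain

$$w_*(x)\le\tfrac12\theta^2+\tfrac12d(x,y)^2+\max_{d(\cdot,y)=0}w_*.$$

If $y\in\operatorname{int}Z$, the set $\{d(\cdot,y)=0\}$ is $\{y\}$. If $y\in\mathcal P$, it is contained in the orbit of $y$, on which every element of $\mathcal F$ is constant (see the proof of Lemma A.2). In both cases the last term equals $w_*(y)=0$.

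Combining this with (7.3) and shrinking $A$ to $y$ gives

$$\theta\big(f(x)-f(y)\big)\le\tfrac12\theta^2+\tfrac12d(x,y)^2\qquad\text{for all }\theta>0.$$

Hence $f(x)-f(y)\le d(x,y)$. ∎

## A. Appendix

**Part 1.** We verify the basic properties of the periodic orbits and of $d$. Assumption 3 is not used in Parts 1 and 2.

*Proof of Lemma 1.1.* By the implicit function theorem, a periodic orbit has an annular neighborhood filled by periodic orbits, one for each nearby value of $H$. So $\mathcal P$ is open, and $T_i,B_i$ are continuous and positive. The space of these orbits is a Hausdorff one-dimensional manifold on which $H$ is a local homeomorphism. Hence $H$ maps each of its components bijectively onto an open interval.

The flow preserves area and the compact sets $\{H\le h\}$, so almost every point is recurrent. By the Poincaré–Bendixson theory, a recurrent point of a planar flow is fixed or periodic. ∎

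**Lemma A.1.** *The function $d$ is a finite continuous pseudometric on $\mathbb R^2$.*

*Proof.* Symmetry and the triangle inequality follow from the definitions. Locally, $d_Z(x,y)\le C|x-y|$.

Let $E(x,y)$ be the union of the periodic orbits separating $x$ from $y$. Each of them meets the segment $[x,y]$. So, for $x,y$ in a bounded set, they lie in a fixed compact sublevel set of $H$, on which $a\ge cI$.

For such an orbit, let $\mathcal A$ be the area it encloses. The Cauchy–Schwarz and isoperimetric inequalities give

$$T_i^2B_i^2\ge c\,(\text{length})^2\ge4\pi c\,\mathcal A.$$

By the coarea formula, $T_i(h)\,dh$ is the area element. Regarding $\mathcal A$ as a function on $\mathcal P$, we obtain $d_{\mathcal P}(x,y)\le C\int_{E(x,y)}\mathcal A^{-1/2}$.

The orbits in $E(x,y)$ form two nested families, enclosing $x$ and $y$ respectively. In each family, the set $\{\mathcal A\le t\}$ has area at most $t$. Consequently,

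$$d_{\mathcal P}(x,y)\le C\int_0^{|E(x,y)|}t^{-1/2}\,dt=2C|E(x,y)|^{1/2}.$$

An orbit not passing through $x$ does not separate $x$ from sufficiently close points. By dominated convergence, $|E(x,y)|\to0$ as $y\to x$. ∎

**Part 2.** We relate $d$ to first integrals. Let $e_{i,h}$ be the indicator of the component of $\mathbb R^2\setminus C_i(h)$ into which $\nabla H$ points. Let $c_i\in L^2(I_i)$ have compact supports, with only finitely many $c_i$ nonzero. For fixed $x$, set

$$g_c(y)=\sum_i\int_{I_i}c_i(h)\big(e_{i,h}(y)-e_{i,h}(x)\big)\,dh.$$

Suppose that $\operatorname{supp}c_i\subset[h_1,h_2]\subset I_i$. Up to a constant, the $i$-th term equals $\int_{h_1}^{H(y)}c_i$ on the annulus between $C_i(h_1)$ and $C_i(h_2)$. It extends continuously by a constant on each side of that annulus. Therefore

$$g_c\in\mathcal F,\qquad\nabla g_c=\sum_i\mathbf 1_{D_i}\,c_i(H)\nabla H.\tag{A.1}$$

The function $F$ in Lemma 4.1 has this form, with $c_i=\pm\phi_i/B_i$ and a sign depending on $(i,h)$.

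**Lemma A.2.** *If $f\in\mathcal F_1$ and $|\sigma^*\nabla f|\le1$ almost everywhere in $Z$, then $|f(x)-f(y)|\le d(x,y)$ for all $x,y$.*

*Proof.* Near any point of $D_i$, we can use $H$ as one of two $C^1$ coordinates. In these coordinates, $v\cdot\nabla f=0$ says that $f$ does not depend on the other one. Thus every $f\in\mathcal F$ has the form $f_i(H)$ on $D_i$, with $f_i\in W^{1,2}_{\rm loc}(I_i)$.

Take $\zeta=\phi(H)\mathbf 1_{D_i}$, with $\phi\in C_c^\infty(I_i)$, in the definition of $\mathcal F_1$. The coarea formula gives

$$\int\phi^2(f_i')^2B_i^2T_i\,dh\le\int\phi^2T_i\,dh.$$

Hence $|f_i'|\le1/B_i$ almost everywhere.

Apply (A.1) with $c_i$ equal to $f_i'$ on an increasing sequence of compact sets exhausting the intervals $I_i$, and zero elsewhere. The resulting functions are bounded by $d_{\mathcal P}(x,\cdot)$ and converge pointwise to a function $g$. Their gradients converge in $L^2_{\rm loc}$. Thus

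$$|g(y)-g(y')|\le d_{\mathcal P}(y,y'),\qquad\nabla g=\mathbf 1_{\mathcal P}\nabla f.$$

The function $f-g$ is continuous. By Lemma 1.1, $|\sigma^*\nabla(f-g)|\le\mathbf 1_Z$ almost everywhere. So $f-g$ is $1$-Lipschitz for the continuous Riemannian metric $a^{-1}$, and locally constant outside the closed set $Z$.

Integrating along curves shows that the increment of $f-g$ between $x$ and $y$ is at most $d_Z(x,y)$ in absolute value. Adding the two bounds proves the lemma. ∎

**Part 3.** We prove the equicontinuity used in Lemma 3.2.

**Lemma A.3.** *The functions $w$ are equicontinuous on compact sets, uniformly in $\kappa>0$ and $\eta\in(0,1]$.*

*Proof.* Let $U$ be a disc with center in a fixed compact set and radius $r$ smaller than that of $A$.

**i.** We have $\min_{\overline U}w=\min_{\partial U}w$. If $\overline U$ meets $A$, then so does $\partial U$, and both sides are zero. Otherwise, this is the maximum principle for (3.1).

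**ii.** We show that $\max_{\overline U}w\le k_0+Cr$, where $k_0=\max_{\partial U}w$.

For $k\ge k_0$, use (3.2) with $\psi=\mathbf 1_U\min\big(1,(w-k)_+/\delta\big)$. The field $\psi\nabla w$ is the gradient of a compactly supported Lipschitz function, so the term containing $\kappa$ vanishes. Also, $\nabla\psi\cdot a\nabla w\ge0$. Absorbing the term containing $b$ and letting $\delta\downarrow0$, we get

$$\int_{E_k}|\nabla w|^2\le C|E_k|,\qquad E_k=U\cap\{w>k\}.$$

Put $J(k)=\int_U(w-k)_+$. The planar Sobolev inequality $\|f\|\le C\|\nabla f\|_{L^1}$, together with Cauchy–Schwarz, gives

$$J(k)\le C|E_k|^{1/2}\int_{E_k}|\nabla w|\le C|E_k|^{3/2}.$$

Since $J'(k)=-|E_k|$ almost everywhere, we have $(J^{1/3})'\le-c$ as long as $J>0$. Thus $J$ vanishes for $k\ge k_0+CJ(k_0)^{1/3}$. Finally, $J(k_0)^{1/3}\le Cr$.

**iii.** Let $U_r$ denote concentric discs of radius $r$. For almost every $r$,

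$$(\operatorname{osc}_{\partial U_r}w)^2\le2\pi r\int_{\partial U_r}|\nabla w|^2\,dl.$$

For small $\rho$, integrate this against $dr/r$ over $(\rho,\sqrt\rho)$. By Lemma 3.1, $\nabla w$ is bounded in $L^2_{\rm loc}$. Hence $\operatorname{osc}_{\partial U_r}w\le C|\log\rho|^{-1/2}$ for some $r$ in this interval. Steps i and ii now give

$$\operatorname{osc}_{U_\rho}w\le C|\log\rho|^{-1/2}+C\sqrt\rho.\qquad∎$$
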